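# A short Toda bracket proof of the hidden 2-extension in the 51-stem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Xu proved that there is a hidden 2-extension from $h_0h_3g_2$ to $gn$ in the Adams spectral sequence, so that the 2-primary 51-stem is $\mathbb Z/8\oplus\mathbb Z/8\oplus\mathbb Z/2$. We deduce this from the classical fourfold Toda brackets for $\bar\kappa$ and $\theta_4$ and a relation in the 36-stem.

## 1. Introduction

Everything is 2-complete. We write $\pi_k$ for the stable $k$-stem and $F^s$ for the subgroup of Adams filtration at least $s$. Let $\bar\kappa_2$ generate $\pi_{44}\cong\mathbb Z/8$; it is detected by $g_2$.

**Theorem** (Wang–Xu [WX, Proposition 1.1 and Corollary 1.2]). *The class $4\sigma\bar\kappa_2$ is detected by $gn$. That is, there is a hidden 2-extension from $h_0h_3g_2$ to $gn$. Consequently*
$$\pi_{51}\cong\mathbb Z/8\oplus\mathbb Z/8\oplus\mathbb Z/2,$$
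*with generators detected by $h_3g_2$, $P^6h_2$ and $h_2B_2$.*

### Previous work

Isaksen [I] and Isaksen–Xu [IX] determined $\pi_{51}$ up to this one extension.

Wang and Xu first established a hidden $\sigma$-extension from $h_3d_1$ to $N$ in the 46-stem. They used the algebraic Kahn–Priddy theorem and the Adams spectral sequences of $\Sigma^7C\eta$, $P_7^9$, $P_1^9$ and $P_1^\infty$. They then passed to the 51-stem using Massey products derived from a machine-computed relation in the 81-stem.

Isaksen, Wang and Xu [IWX, §7] later gave an easier proof of the 46-stem extension. They read it off from a hidden $\tau$-extension from $h_1^2g_2$ to $\Delta h_2c_1$ in the $\mathbb C$-motivic Adams spectral sequence. Their method rests on the theorem of Gheorghe–Wang–Xu [GWX] on the cofiber of $\tau$ and on a machine computation of the algebraic Novikov spectral sequence.

### What is new

We give a direct proof that bypasses the 46-stem extension. It uses no projective spectra, no transfer, no motivic or synthetic homotopy theory, and no Adams spectral sequence except that of the sphere.

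The idea is to represent $gn$ by $\alpha\bar\kappa$, where
$$\alpha=[n]+\eta\theta_4$$
and $[n]$ is detected by $n$. The added term does not affect the class that detects the product, but it makes $\langle\nu,\eta,\alpha\rangle$ vanish. The fourfold bracket for $\bar\kappa$ then reduces the problem to $\langle\kappa,\nu\theta_4,\nu\rangle$. The fourfold bracket for $\theta_4$ shows that this lies in the ideal $(\nu,\sigma)$, and the theorem follows by comparing filtrations.

The proof also gives the $\nu$- and $\sigma$-extensions to $gn$ in [WX, Corollary 1.4(2),(3)]. We neither use nor reprove the 46-stem extensions of [WX] or the $\eta$-extension on $C$.

## 2. Conventions and known facts

We suppress signs, which do not affect any conclusion. Threefold Toda brackets are symmetric, are additive in the middle variable, and satisfy the usual juggling formulas [To, Chapters I and III].

An element of a fourfold bracket $\langle a,b,c,d\rangle$ is a composite $S^k\to X\to S^0$ through a three-cell complex. The middle cell of $X$ is attached to the bottom cell by $b$, and the top cell to the middle cell by $c$. The first map is $d$ on the top cell, and the second is $a$ on the bottom cell.

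All of the following facts predate [WX]. General references are [To, MT, BMT, Br, I]. The $E_\infty$-chart for stems 44–54, with the extension in the Theorem still marked as unknown, is printed in [X, §2].

**(A) Low stems** [To]. We have $\eta\nu=\nu\sigma=\sigma\kappa=0$, $\pi_5=0$ and $\pi_6=\{0,\nu^2\}$. The group $\pi_{14}$ is generated by $\sigma^2$ and $\kappa$. Also $\nu\pi_{18}=\{0,\sigma^3\}$, where $\sigma^3=\nu\nu^*$.

**(B) Fourfold brackets.** We have $\bar\kappa\in\langle\nu,\eta,2,\kappa\rangle$ [MiT] and $\theta_4\in\langle\sigma,2\sigma,\sigma,2\sigma\rangle$ [MT]. These classes are detected by $g$ and $h_4^2$.

**(C) Stems 29–37.** We have $\pi_{29}=0$ and $2\theta_4=\eta^2\theta_4=0$. There is a class $[n]\in\pi_{31}$, detected by $n$, with $2[n]=\eta[n]=0$. The group $\pi_{37}$ is generated by $\sigma\theta_4$ and an element of $\langle\theta_4,2,\nu^2\rangle$, the latter detected by $h_2^2h_5$.

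**(D) The 36-stem.** The generator $[t]$ of $\pi_{36}\cong\mathbb Z/2$ lies in both $\langle\nu,\eta,[n]\rangle$ and $\langle\nu,\eta^2,\theta_4\rangle$. The second statement goes back to Bruner [Br, §4] and is a consequence of his differential $d_3(e_1)=h_1t$. For completeness, both are proved in the Appendix.

**(E) The 33-stem.** The group $\pi_{33}\cong(\mathbb Z/2)^5$ has basis
$$\eta\eta_5,\quad \nu\theta_4,\quad \eta[q],\quad \eta^2\rho_{31},\quad \mu_{33},$$
in filtrations $3,4,7,16,17$. We have $\kappa\theta_4=\kappa\rho_{31}=\eta^3\rho_{31}=0$. The classes $\eta^2\eta_5$, $\eta\kappa[q]$ and $\eta\mu_{33}$ are nonzero, detected by $h_1^3h_5$, $Pu$ and $h_1P^4h_1$ in filtrations $4$, $13$ and $18$. (The class $\kappa[q]$ is detected by $d_0l$, which supports an $\eta$-extension to $Pu$; see [X, §§2, 4].)

**(F) Stems 48–51** [I, IX]. The $E_\infty$-page is as follows, with filtrations in parentheses.

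| stem | classes |
|---|---|
| 48 | $h_2h_5d_0$ (6), $B_2$ (7), $h_0B_2$ (8), and classes of filtration at least 9 |
| 50 | $h_5c_1$ (4), $C$ (6), and a class of filtration above 14 |
| 51 | $h_3g_2$ (5), $h_0h_3g_2$ (6), $h_2B_2$ (8), $gn$ (9), and the image of $J$ |

The image of $J$ is $F^{10}\pi_{51}\cong\mathbb Z/8$, with generator detected by $P^6h_2$. Moreover:

1. $h_2C\neq0$ in $E_\infty$.
2. $h_2h_5d_0$ detects $\nu^*\theta_4$ ([I]; see also [X, proof of Theorem 3.1]).
3. $B_2$ detects $\nu\theta$ for some $\theta\in\pi_{45}$.
4. There is no hidden 2-extension from $h_0h_3g_2$ to $h_2B_2$ (see [IX, proof of Theorem 1.1]).

## 3. The proof

Put
$$\alpha=[n]+\eta\theta_4\in\pi_{31},\qquad I=\nu\pi_{48}+\pi_{14}\pi_{37}\subseteq\pi_{51}.$$
Then $2\alpha=0$. The next two lemmas show that $\alpha\bar\kappa\in I$.

**Lemma 1.** *We have $\alpha\bar\kappa\in\langle\kappa,\xi,\nu\rangle$ for some $\xi$ in the span of $\nu\theta_4$ and $\eta^2\rho_{31}$.*

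*Proof.* Consider the cofiber sequence
$$S^3\xrightarrow{\nu}S^0\xrightarrow{i}C\nu\xrightarrow{\partial}S^4.$$
The kernel of $i$ on homotopy is $\nu\pi_*$. By the definition of Toda brackets, for $y\in\pi_*C\nu$ and $c\in\pi_*$,
$$(\partial y)c=0\quad\Longrightarrow\quad yc\in i\langle\nu,\partial y,c\rangle. \tag{1}$$

Let $\tilde\eta\in\pi_5C\nu$ be the unique class with $\partial\tilde\eta=\eta$. By (A), both brackets in (D) have indeterminacy $\nu\pi_{33}$. So (1) gives
$$\tilde\eta\,[n]=i[t]=(\tilde\eta\eta)\,\theta_4 ,$$
and therefore
$$\alpha\tilde\eta=0. \tag{2}$$

By (B), $\bar\kappa$ factors through $W=S^3\cup_\eta e^5\cup_2e^6$, and the map $W\to S^0$ is $\nu$ on $S^3$. Coning off $S^3$ in source and target gives a map
$$f\colon M=S^5\cup_2e^6\longrightarrow C\nu$$
that extends $\tilde\eta$. It also gives a factorization $i\bar\kappa=f\tilde\kappa$, where $\tilde\kappa\in\pi_{20}M$ maps to $\kappa$ under the pinch map $\mathrm{pr}\colon M\to S^6$.

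By (2), the map $\alpha f$ is null on the bottom cell. Hence $\alpha f=y\circ\mathrm{pr}$ for some $y\in\pi_{37}C\nu$, and
$$i(\alpha\bar\kappa)=\alpha f\tilde\kappa=y\kappa .$$
Put $\xi=\partial y\in\pi_{33}$. Then $\nu\xi=0$ and $\xi\kappa=0$, and (1) gives
$$\alpha\bar\kappa\in\langle\nu,\xi,\kappa\rangle=\langle\kappa,\xi,\nu\rangle .$$

We also have $\xi\eta=0$. Indeed, choose $m\in\pi_7M$ with $\mathrm{pr}\circ m=\eta$. Then $\xi\eta=\alpha\cdot\partial fm$. The class $\partial fm\in\pi_3$ is killed by $\nu$, so it is divisible by 2, and $2\alpha=0$.

Using (E), write
$$\xi=a_1\,\eta\eta_5+a_2\,\eta[q]+a_3\,\mu_{33}+\xi',$$
with $\xi'$ in the span of $\nu\theta_4$ and $\eta^2\rho_{31}$. Both $\eta$ and $\kappa$ kill $\xi'$. The equation $\eta\xi=0$, read in filtration 4, gives $a_1=0$. Next $\kappa\xi=0$, read in filtration 13, gives $a_2=0$. Finally $\eta\xi=0$ gives $a_3=0$. ∎

**Lemma 2.** *If $\xi$ is in the span of $\nu\theta_4$ and $\eta^2\rho_{31}$, then $\langle\kappa,\xi,\nu\rangle$ is defined and contained in $I$.*

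*Proof.* The bracket is additive in $\xi$, and its indeterminacy $\kappa\pi_{37}+\nu\pi_{48}$ lies in $I$. So it suffices to show that it is defined and meets $I$ for each of the two generators. For $\xi=\eta^2\rho_{31}$ it contains $\langle\kappa\rho_{31},\eta^2,\nu\rangle=\langle0,\eta^2,\nu\rangle$, which contains $0$.

Now let $\xi=\nu\theta_4$. By (B), $\theta_4$ is a composite
$$S^{30}\xrightarrow{v}X=S^7\cup_{2\sigma}e^{15}\cup_\sigma e^{23}\xrightarrow{u}S^0 .$$
Here $u|_{S^7}=\sigma$, and $\mathrm{pr}\circ v=2\sigma$ for the pinch map $\mathrm{pr}\colon X\to S^{23}$. Let $X'$ be the 15-skeleton, and let $\varphi\in\pi_{22}X'$ attach the top cell. We use $\pi_{29}=0$ twice.

*First, $\kappa u=c\circ\mathrm{pr}$ for some $c\in\pi_{37}$.* Since $\kappa\sigma=0$, the restriction of $\kappa u$ to $\Sigma^{14}X'$ factors through $S^{29}$. It is therefore null, so $\kappa u$ factors through the top cell.

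*Second, $v\nu^2=0$.* Since $2\sigma\nu=0$, the class $v\nu$ lifts to some $w\in\pi_{33}X'$. The projection
$$\pi_{36}X'\longrightarrow\pi_{36}S^{15}=\pi_{21}$$
is injective, because $\pi_{36}S^7=\pi_{29}=0$. It sends $w\nu$ into $\nu\pi_{18}=\{0,\sigma^3\}$, and it sends $\varphi\sigma^2$ to $\sigma^3$. So $w\nu$ is $0$ or $\varphi\sigma^2$, and both vanish in $X$.

In particular $\nu^2\theta_4=0$. Since also $\kappa uv=\kappa\theta_4=0$, the bracket
$$T=\langle\kappa u,v,\nu^2\rangle=\langle c\circ\mathrm{pr},v,\nu^2\rangle$$
is defined. Juggling gives
$$T\subseteq\langle\kappa,\theta_4,\nu^2\rangle\subseteq\langle\kappa,\nu\theta_4,\nu\rangle
\qquad\text{and}\qquad
T\subseteq\langle c,2\sigma,\nu^2\rangle .$$
The last bracket contains $\langle c,2\sigma,\nu\rangle\nu$ and has indeterminacy $c\pi_{14}+\pi_{45}\nu^2$, so it lies in $I$. Hence $\langle\kappa,\nu\theta_4,\nu\rangle$ meets $I$. ∎

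**Proof of the Theorem.** The product $\theta_4\bar\kappa$ has filtration at least 6. It is not detected by $C$, because $h_2\cdot h_4^2g=0$ while $h_2C\ne0$. By (F), it therefore has filtration above 14. Thus
$$\alpha\bar\kappa=[n]\bar\kappa+\eta\theta_4\bar\kappa$$
is detected by $gn$.

By Lemmas 1 and 2, $\alpha\bar\kappa\in I$. We have $\sigma^2\pi_{37}\subseteq\sigma\pi_{44}$. By (C) we also have $\kappa\pi_{37}\subseteq\nu\pi_{48}$, since
$$\kappa\sigma\theta_4=0\qquad\text{and}\qquad\kappa\langle\theta_4,2,\nu^2\rangle=\langle\kappa,\theta_4,2\rangle\nu^2 .$$
Therefore $\alpha\bar\kappa\in\sigma\pi_{44}+\nu\pi_{48}$.

By (F2) and (F3), $\pi_{48}$ is generated modulo $F^9$ by $\nu^*\theta_4$ and $\nu\theta$. Now $\nu\nu^*\theta_4=\sigma^3\theta_4$ lies in $\sigma\pi_{44}$, while $\nu^2\theta$ has order 2 and is detected by $h_2B_2$. So
$$\alpha\bar\kappa\equiv j\,\sigma\bar\kappa_2+k\,\nu^2\theta\pmod{F^{10}}$$
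for some $j\in\mathbb Z/8$ and $k\in\mathbb Z/2$.

It follows that $j\sigma\bar\kappa_2\in F^8$. Since $\sigma\bar\kappa_2$ and $2\sigma\bar\kappa_2$ are detected in filtrations 5 and 6, $j$ is $0$ or $4$. If $k=1$, then $j\sigma\bar\kappa_2$ would be detected by $h_2B_2$, which is impossible by (F4). So $k=0$. Since $\alpha\bar\kappa$ is detected by $gn$, we conclude that $j=4$ and that $4\sigma\bar\kappa_2$ is detected by $gn$.

Finally, $\sigma\bar\kappa_2$, a generator of the image of $J$, and $\nu^2\theta$ define a homomorphism
$$\mathbb Z/8\oplus\mathbb Z/8\oplus\mathbb Z/2\longrightarrow\pi_{51}.$$
Each of the seven classes in the 51-stem of $E_\infty$ detects an element of its image, so it is surjective. Both groups have order $128$, so it is an isomorphism. ∎

**Corollary.** *The class $\sigma^3\theta_4$ is detected by $gn$. There is a hidden $\sigma$-extension from $h_0^2g_2$ to $gn$, and a hidden $\nu$-extension from $h_2h_5d_0$ to $gn$.*

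*Proof.* The class $\sigma^2\theta_4$ is detected by $h_0^2g_2$ [BMT], so it equals $4\bar\kappa_2$. Hence $\nu\cdot\nu^*\theta_4=\sigma\cdot\sigma^2\theta_4=4\sigma\bar\kappa_2$. ∎

## Appendix. The two known brackets in (D)

We apply Moss's convergence theorem [Mo] to two Massey products in $E_2$. A crossing differential would have to start in stem 5, 11 or 33, in filtration at most 5. All classes there are permanent cycles, so the theorem applies.

**The first bracket.** In $E_2$ we have $h_1n=0$ and
$$h_1\langle h_2,h_1,n\rangle=\langle h_1,h_2,h_1\rangle n=h_2^2n\ne0 .$$
So $\langle h_2,h_1,n\rangle$ consists of $t$, the only nonzero class in its bidegree. Hence $[t]\in\langle\nu,\eta,[n]\rangle$.

**The second bracket.** We use the standard Massey product $f_1\in\langle h_1^2,h_4^2,h_3\rangle$. It comes from the May differential $d_4(h_3b_{31})=h_1^2h_4^2$, since $f_1$ is represented by $h_3^2b_{31}$ (see [Ta]; the notation is that of [I]). Consider the Jacobi identity
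$$0\in\langle h_3,h_1^3,h_4^2\rangle+\langle h_1^3,h_4^2,h_3\rangle+\langle h_4^2,h_3,h_1^3\rangle .$$
There is no indeterminacy, since the only possible contribution is $h_1^3h_3h_5=0$. The second term is $h_1f_1$. The third is $h_4\langle h_4,h_3,h_1^3\rangle=0$, as $E_2$ vanishes in stem 26, filtration 4. Therefore
$$\langle h_1h_3,h_1^2,h_4^2\rangle=\langle h_3,h_1^3,h_4^2\rangle=\{h_1f_1\}.$$
This class has filtration 5 and is nonzero in $E_\infty$.

The class $\bar\nu=\langle\nu,\eta,\nu\rangle$ is detected by $h_1h_3$. The indeterminacy $\bar\nu\pi_{33}+\pi_{11}\theta_4$ of $\langle\bar\nu,\eta^2,\theta_4\rangle$ lies in $F^6$. So by Moss's theorem, every element of that bracket is detected by $h_1f_1$.

On the other hand, because of Bruner's differential on $e_1$, the only nonzero class of filtration at most 4 in the 38-stem of $E_\infty$ is $h_0^2h_3h_5$. It is killed by $h_2$, so $\nu\pi_{38}\subseteq F^6$. Thus
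$$\langle\bar\nu,\eta^2,\theta_4\rangle\cap\nu\pi_{38}=\varnothing. \tag{3}$$

Let $a\in\pi_5C\eta$ project to $\nu$ on the top cell, and let $b\colon\Sigma^3C\eta\to S^0$ extend $\nu$, so that $ba=\bar\nu$. The class $a\eta$ comes from $\pi_6=\{0,\nu^2\}$, so $a\eta^2=0$. Choose
$$z\in\langle a,\eta^2,\theta_4\rangle\subseteq\pi_{38}C\eta .$$
Then $bz\in\langle\bar\nu,\eta^2,\theta_4\rangle$, so by (3) the class $z$ does not come from the bottom cell. Its projection to the top cell is therefore a nonzero element of $\langle\nu,\eta^2,\theta_4\rangle\subseteq\pi_{36}$, and so equals $[t]$. ∎
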